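# Frozen Rényi velocities in random unitary circuits of infinite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many Schmidt states are needed to describe the output of a Haar-random brickwork circuit of depth $t$, at any local dimension $q\ge2$. Suppose that $e^{rt}$ Schmidt states are kept across a cut. There is a constant $v_E<\log q$ such that the discarded weight tends to one for $r<v_E$, and is $e^{-\Theta(t^2)}$ for $v_E<r<\log q$. It follows that all Rényi entropies of index $0<n\le1$ grow at exactly the same rate $v_E$. The larger rate $\log q$ of the Schmidt rank is recovered only for $n\ll1/t$. The derivation uses neither analytic continuation in $n$ nor a large-$q$ expansion. We also obtain the same freezing for the operator line tension of a broad class of gate ensembles, and find the sharp rank threshold for low-rank propagation of the quantum channel associated with the circuit.

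## I. Introduction

Local unitary evolution turns a product state into a highly entangled one, and this is how an isolated system comes to look thermal. Before a region $A$ has equilibrated, the process is recorded in the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of its reduced density matrix $\rho_A$, or equivalently in the Rényi entropies

$$S^{(n)}(t)=\frac{1}{1-n}\log\sum_k\lambda_k^{\,n}.\tag{1}$$

Without conservation laws one expects $S^{(n)}\simeq v_nt$ for a half-infinite region.

Gopalakrishnan and Lamacraft [1] showed that the $\lambda_k$ of an infinitely wide circuit can be obtained by iterating a quantum channel in the spatial direction. They described the density of entanglement energies $\epsilon_k=-\log\lambda_k$ by the ansatz

$$\varrho(\epsilon)\sim e^{t\pi(\epsilon/t)},\tag{2}$$

whose Legendre transform gives velocities that are expected to increase as $n$ is lowered. They also found numerically that the channel can be truncated to low rank with little error, but gave no bound on the rank required.

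Exact results are concentrated at special points. The spectrum is flat for the self-dual kicked Ising model and other dual-unitary circuits with solvable initial states [1–3], and several extensions of that class are known [4]. For Haar-random gates the Schmidt rank follows from a minimal cut [5], and the mean purity is $\gamma^t$ with $\gamma=2q/(q^2+1)$ [6]. Replica calculations give $v_2\ne v_3$ at large $q$ [7], and have been extended to Brownian models [8]. They support a membrane picture [9] whose line tension depends on $n$. These calculations do not reach $0<n<1$, the range that controls truncation errors. To our knowledge, the only published constraint there at fixed $q$ comes from monotonicity in $n$, which places the rate between $\log(1/\gamma)$ and $\log q$.

Here we settle this range by studying the weight lost on truncation to rank $K$,

$$w_t(K)=\sum_{k>K}\lambda_k .\tag{3}$$

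Our main result is the following. Take independent Haar-random gates, any $q\ge2$, and any product initial state. There is a constant $v_E$, given by Eq. (11) and satisfying $\log(1/\gamma)\le v_E<\log q$, such that almost surely

$$w_t(e^{rt})\to1\qquad\text{for }0\le r<v_E,\tag{4a}$$

$$e^{-Ct^2}\le w_t(e^{rt})\le e^{-ct^2}\qquad\text{for }v_E<r<\log q\text{ and all large }t.\tag{4b}$$

The positive constants $c$ and $C$ depend only on $q$ and $r$. Equation (4) implies that the velocities freeze: almost surely,

$$\lim_{t\to\infty}\frac{S^{(n)}(t)}{t}=v_E\qquad\text{for every }0<n\le1,\tag{5}$$

although $S^{(0)}=t\log q$. It also implies that the number $\mathcal N_t(E)$ of entanglement energies up to $E$ has a plateau,

$$\mathcal N_t(\eta t)=e^{v_Et+o(t)}\qquad\text{for every }\eta>v_E.\tag{6}$$

The mechanism comes from first-passage percolation. Kesten observed that an atypically long passage time requires many disjoint paths to be slow at once, so its probability is exponentially small in the area [10, 11]. We show that such paths can be combined coherently in a quantum circuit. Competition between cuts is also known to shape the spectrum of random tensor networks at large bond dimension [12], and to modify holographic Rényi entropies for $n<1$ [13].

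Section II fixes notation. Section III proves the upper bound in Eq. (4b), and Sec. IV proves the rest of Eq. (4). In Sec. V we derive Eqs. (5) and (6) and treat other gate ensembles. Section VI bounds the error of the algorithm of Ref. [1], and Sec. VII concludes.

## II. Background

### A. Circuits and light cones

Sites are labeled by integers, and bond $x$ joins sites $x$ and $x+1$. Layer $s=1,2,\dots$ applies a gate $(x,s)$ to every bond with $x\equiv s\pmod 2$. At time $t$, the region $A$ consists of the sites to the left of bond $x_t\in\{0,1\}$, where $x_t\equiv t\pmod2$. This corresponds to depth $t+1$ in the convention of Ref. [1].

The *cut* $(x,s)$, again with $x\equiv s\pmod 2$, is bond $x$ just after layer $s$. A gate $(x',s')$ lies in the *past* of this cut if $|x'-x|\le s-s'$, and in its *future* if $|x'-x|\le s'-s-2$.

Gates outside the past of $(x_t,t)$ can be postponed to the end of the circuit. None of them acts on bond $x_t$, so they do not affect the spectrum. All calculations can therefore be done on a sufficiently long open chain.

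### B. Truncation and matrix product states

By the Eckart–Young theorem, for the output state $\psi$,

$$w_t(K)=\min\{\|\psi-\chi\|^2:\ \chi\text{ has Schmidt rank at most }K\}.\tag{7}$$

Moving a cut by one site changes the Schmidt rank of any vector by at most a factor $q$. Layer $t+1$ has no gate on bond $x_t$, and $|x_{t+1}-x_t|=1$. Hence $\rho_A$ has rank at most $q^t$, and

$$w_{t\pm1}(qK)\le w_t(K).\tag{8}$$

A normalized state of ordered parties $A,Q_1,\dots,Q_m,\bar A$ has the canonical form [14]

$$\Psi=\Lambda_0\Gamma_1\Lambda_1\cdots\Gamma_m\Lambda_m .\tag{9}$$

The diagonal matrix $\Lambda_i^2$ contains the nonzero eigenvalues of the reduced state on $AQ_1\cdots Q_i$. The tensor $\Gamma_i$ carries the index of $Q_i$, and the outer indices label Schmidt bases of $A$ and $\bar A$. The canonical conditions say that $\Lambda_{i-1}\Gamma_i$ is an isometry from its right index to its other two indices, and that $\Gamma_i\Lambda_i$ is an isometry from its left index to its other two.

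### C. Operator entanglement

The Choi state of a unitary is obtained by letting it act on halves of normalized Bell pairs, one pair per site. Take the evolution between two cuts $(x_0,s_0)$ and $(x_0+x,s_0+s)$, with displacement $z=(x,s)$ and $|x|\le s$. Divide its input legs at the first cut and its output legs at the second.

We write $\mu_k(z)$ for the resulting entanglement spectrum. It depends only on the gates that lie both in the future of the first cut and in the past of the second, and its distribution depends only on $z$.

Define a random energy $Y_z$ by drawing the gates, drawing $k$ with probability $\mu_k(z)$, and setting $Y_z=-\log\mu_k(z)$. Its mean is the average operator entanglement entropy,

$$H(z)=\mathbb E\,Y_z=-\mathbb E\sum_k\mu_k(z)\log\mu_k(z).\tag{10}$$

We define

$$v_E=\inf_{L=2,4,\dots}\frac{H(0,L)}{L}.\tag{11}$$

For $L=2$ a single gate contributes. Its operator entropy is continuous, is at most $2\log q$, and vanishes at the identity. Thus $v_E\le H(0,2)/2<\log q$.

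## III. Classical labels from unitary circuits

In this section we expand many disjoint blocks of the circuit in their operator Schmidt bases. We show that the labels of this expansion behave as independent classical random variables. We then use them to build a low-rank approximation to the state.

### A. Cutting the circuit into columns

Fix an even $L$ and an integer $M$. Place $M$ columns at the bonds $y_\alpha=2L\alpha$, $\alpha=1,\dots,M$. Divide the first $JL$ layers into $J=\lfloor t/L\rfloor$ periods of $L$ layers.

In period $j$, column $\alpha$ has a lower cut $(y_\alpha,(j-1)L)$ and an upper cut $(y_\alpha,jL)$. Let $B_{\alpha j}$ be the block of gates in the future of the former and the past of the latter. We regard it as a unitary on the $2L$ sites $y_\alpha-L+1,\dots,y_\alpha+L$.

Within a period, the future of one column's lower cut does not meet the past of another column's upper cut. The evolution over period $j$ therefore factorizes as

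$$W_j'\Big(\bigotimes_\alpha B_{\alpha j}\Big)W_j .\tag{12}$$

Here $W_j$ contains the gates outside the futures of all the lower cuts, and $W_j'$ contains the remaining gates outside the blocks. Neither contains a gate on any bond $y_\alpha$.

The blocks are independent. Each has an operator Schmidt decomposition

$$B=\sum_kB^{(k)},\qquad q^{-2L}\operatorname{tr}\big[B^{(k)\dagger}B^{(l)}\big]=\mu_k\delta_{kl},\tag{13}$$

where $B^{(k)}$ is a product operator across the column and $\mu$ is distributed as $\mu(0,L)$.

### B. Orthogonality of the labels

Between $W_j$ and the blocks, insert a tensor product $P_j$ of independent Haar-random one-site unitaries. This leaves the distribution of the entanglement spectrum unchanged. Indeed, for fixed $P_j$ each inserted unitary can be absorbed into the next gate on its site, which remains Haar distributed, or else it acts locally on the output.

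Expanding every block by Eq. (13) gives $\psi=\sum_{\mathbf k}\psi_{\mathbf k}$, with one label $k_{\alpha j}$ per block. For fixed gates,

$$\mathbb E_P\langle\psi_{\mathbf k}|\psi_{\mathbf l}\rangle=\delta_{\mathbf k\mathbf l}\prod_{\alpha,j}\mu^{\alpha j}_{k_{\alpha j}} .\tag{14}$$

To see this, contract from the top. The layers after $JL$ and the factor $W_J'$ cancel by unitarity. The average over $P_J$ replaces $\bigotimes_\alpha B^{(k)\dagger}_{\alpha J}B^{(l)}_{\alpha J}$ by its normalized trace, which is given by Eq. (13). Then $W_J$ and $W'_{J-1}$ cancel, and the step repeats. Approximate orthogonality of such terms has been used in simulations of random circuits [15].

Now take any set of label configurations that depends on the blocks but not on the $P_j$. By Eq. (14), the mean squared norm of the corresponding part of $\psi$ equals the probability of that set when the labels are drawn independently from the $\mu^{\alpha j}$.

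### C. Selecting the first cheap column

Fix $h>H(0,L)$. Call the labels of column $\alpha$ *cheap* if

$$\prod_{j=1}^J\mu^{\alpha j}_{k_{\alpha j}}\ge e^{-hJ}.$$

These products sum to one, so each column has at most $e^{hJ}$ cheap label strings. Let $\chi$ be the sum of $\psi_{\mathbf k}$ over the configurations with at least one cheap column.

To bound the rank of $\chi$, group its terms by the leftmost cheap column $\alpha$ and by the label string in that column. Within a group, every operator in the circuit is a product across bond $y_\alpha$. The labels to the left of this bond enter only the left factor, and are summed subject to their columns not being cheap. The labels to the right enter only the right factor, and are summed freely.

Each group therefore sums to a single product vector across $y_\alpha$. This vector has rank at most $q^{2LM}$ across $x_t$. Adding the groups, $\chi$ has Schmidt rank at most $Mq^{2LM}e^{hJ}$.

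The remainder $\psi-\chi$ consists of the configurations with no cheap column. The columns are independent, so Eqs. (7) and (14) give

$$\mathbb E\,w_t\big(Mq^{2LM}e^{hJ}\big)\le\Pr\big[Y_1+\dots+Y_J>hJ\big]^M\le e^{-\kappa JM},\tag{15}$$

where the $Y_j$ are independent copies of $Y_{(0,L)}$. The last step is the Chernoff bound, with

$$e^{-\kappa}=\inf_{0\le\theta<1}e^{-\theta h}\,\mathbb E\sum_k\mu_k(0,L)^{1-\theta}.$$

The function being minimized is finite, equals one at $\theta=0$, and has slope $H(0,L)-h<0$ there. Hence $\kappa>0$.

An extra column costs a bounded factor in rank, but reduces the error by a factor exponential in $t$. Given $r>v_E$, choose $L$ and $h$ with $H(0,L)<h<rL$. Take $M=\lfloor\delta t\rfloor$, where $0<2L\delta\log q<r-h/L$. For large $t$ the rank in Eq. (15) is below $e^{rt}$, while $JM$ grows as $t^2$. Thus, for some $c>0$ and all large $t$,

$$\mathbb E\,w_t(e^{rt})\le e^{-2ct^2}.\tag{16}$$

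Markov's inequality and the Borel–Cantelli lemma give the upper bound in Eq. (4b).

## IV. Sharpness of the threshold

We defined $v_E$ through the evolution operator, so we must still show that the state is not less entangled than the operator. The equality of the two rates is a prediction of the membrane picture [9]. We prove it by treating a small initial part of the circuit as a source of random inputs for the rest, in the spirit of random-measurement proofs of minimal-cut formulas [16]. The last subsection shows that the power $t^2$ is optimal.

### A. Concentration of the operator spectrum

Let $U'$ and $U''$ be consecutive pieces of the circuit, with displacements $z$ and $z'$. Take the product of their Choi states. On each site, measure the output of $U'$ and the input of $U''$ in the Bell basis. The result is the Choi state of $U''PU'$, with $P$ a uniformly random string of generalized Pauli operators. This product has the same distribution as $U''U'$.

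Each measurement is local to one side of the bipartition. For concave $f$ with $f(0)=0$, local measurements cannot increase the mean of $\operatorname{tr}f(\rho)$ [17]. We use $f(\mu)=-\mu\log\mu$ and, following Ref. [18], $f(\mu)=\mu(1-\log\mu)^2$. The latter has $f''=2\mu^{-1}\log\mu\le0$ on $(0,1]$. With $Y_z$ and $Y'_{z'}$ independent, we obtain

$$H(z+z')\le H(z)+H(z'),\qquad \mathbb E(1+Y_{z+z'})^2\le\mathbb E(1+Y_z+Y'_{z'})^2.\tag{17}$$

By the first inequality and Fekete's lemma, the line tension

$$\mathcal E(z)=\lim_{m\to\infty}\frac{H(mz)}{m}=\inf_m\frac{H(mz)}m\tag{18}$$

exists. It is subadditive and satisfies $\mathcal E(mz)=m\mathcal E(z)$, so it is convex in $x$ at fixed $s$. It is even in $x$ by reflection symmetry. For even $s$ it is therefore nondecreasing in $|x|$, with minimum $\mathcal E(0,s)=v_Es$.

The second inequality gives concentration by an argument of Kesten and Hammersley [19]. Put $G(z)=\mathbb E(1+Y_z)^2$. Then

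$$G(2z)\le\mathbb E(2+Y_z+Y_z')^2=4G(z)-2\operatorname{Var}Y_z .$$

Applying this to $2^dz$ and telescoping gives $\sum_{d\ge0}4^{-d}\operatorname{Var}Y_{2^dz}\le2G(z)<\infty$. Chebyshev's inequality and Eq. (18) now show that, for every $\delta>0$,

$$\sum_{d\ge0}\Pr\big[\,|Y_{2^dz}-\mathcal E(2^dz)|>\delta\,2^d\,\big]<\infty.\tag{19}$$

### B. Flattening the spectrum at several cuts

Fix an integer $b$ with $q\gamma^b<1$ and an integer $p\ge1$. Set

$$\ell=2^d,\qquad\tau=b\ell,\qquad T=p\ell,\qquad t=\tau+T,$$

and let $d\to\infty$.

Let $V$ consist of the gates of the last $T$ layers that lie in the past of $(0,t)$. It acts on the sites $-T+1,\dots,T$. Divide its inputs into $m=2p$ consecutive groups $Q_i$ of $\ell$ sites, and its outputs into $A$ and $\bar A$. Write its Choi state $\Psi$ in the form (9).

The entries of $\Lambda_i^2$ form an operator spectrum with displacement $z_i=(T-i\ell,T)$. Put $e_i=\mathcal E(z_i)$. By Sec. IV A, the sequence $e_i$ is nonincreasing up to $e_p=v_ET$ and nondecreasing afterwards.

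Let $\Pi_i$ project onto the entries of $\Lambda_i^2$ lying in $[e^{-e_i-\Delta},e^{-e_i+\Delta}]$, where $\Delta=\ell/(2m+1)$. Let $\beta_i$ be the total weight of the other entries. Since $z_i$ is $2^{d-1}$ times a fixed displacement, Eq. (19) shows that $\mathbb E\beta_i$ is summable in $d$.

Define $\Psi'$ by replacing every $\Lambda_i$ by $\Pi_i\Lambda_i$. As in Ref. [20], insert the projectors one at a time from the left. At step $i$, the part to the left of $\Lambda_i$ is a product of isometries and projectors, and the part to its right is an isometry. That step changes the vector by at most $\sqrt{\beta_i}$ in norm. The same factorization bounds the final norm, so

$$\|\Psi-\Psi'\|^2\le(m+1)\sum_{i=0}^m\beta_i,\qquad\|\Psi'\|\le1.\tag{20}$$

Although we have flattened only nested cuts, this controls every union $Q_I=\bigcup_{i\in I}Q_i$ of input groups. View $\Psi'$ as a linear map from the complement of $AQ_I$ to $AQ_I$. It is a composition of three kinds of factors, each tensored with identities:

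1. The matrix $\Pi_i\Lambda_i$ has squared norm at most $e^{-e_i+\Delta}$.
2. For $i\in I$, the tensor $\Pi_{i-1}\Gamma_i\Pi_i$ has $Q_i$ as an output. Writing $\Gamma_i=\Lambda_{i-1}^{-1}(\Lambda_{i-1}\Gamma_i)$ bounds its squared norm by $e^{e_{i-1}+\Delta}$.
3. For $i\notin I$, the same tensor has $Q_i$ as an input. Writing $\Gamma_i=(\Gamma_i\Lambda_i)\Lambda_i^{-1}$ bounds its squared norm by $e^{e_i+\Delta}$.

Multiplying these $2m+1$ bounds, the largest eigenvalue of the reduced state of $\Psi'$ on $AQ_I$ satisfies

$$\|\Psi'_{AQ_I}\|_\infty\le\exp\Big[\ell-e_0-\sum_{i\in I}(e_i-e_{i-1})\Big]\le e^{\ell-v_ET}.\tag{21}$$

The last step holds because the negative increments $e_i-e_{i-1}$ add up to $e_p-e_0$.

### C. Averaging over the first layers

Work on the open chain $-t+1,\dots,t$ of $N=2t$ sites, which contains the past of $(0,t)$. Let $\phi$ be the state after $\tau$ layers. It is independent of $V$, and

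$$\mathbb E|\phi\rangle\langle\phi|=q^{-N}\mathbb 1,\qquad\mathbb E\,|\phi\rangle\langle\phi|^{\otimes2}=q^{-2N}\sum_X\omega_XF_X,\tag{22}$$

where $F_X$ swaps the two copies on the set of sites $X$.

The weights follow from the standard two-copy Haar averages [6]. The first layer produces a multiple of $\mathbb 1\otimes\mathbb 1+F\otimes F$ on each pair of sites. Every later gate preserves $\mathbb 1\otimes\mathbb 1$ and $F\otimes F$, and sends both $\mathbb 1\otimes F$ and $F\otimes\mathbb 1$ to $\frac\gamma2(\mathbb 1\otimes\mathbb 1+F\otimes F)$.

Thus $\omega_X\ge0$, and $\omega_X$ is unchanged when $X$ is replaced by its complement. The trace of Eq. (22) gives $\sum_X\omega_Xq^{-|X|}=1$, so $\omega_\emptyset\le1$.

Call a bond between $X$ and its complement a wall, and let $\nu(X)$ count the walls. After the first layer, all sets of walls on the $t-1$ bonds between pairs have equal weight. In each later layer every wall steps left or right, with weight $\gamma/2$ for each choice. Walls annihilate when they meet and disappear at the ends of the chain.

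Following Ref. [21], separate each history into the walls that survive to time $\tau$ and those that do not. The trajectories of $\nu$ survivors have total weight at most $\binom t\nu\gamma^{(\tau-1)\nu}$. Deleting them leaves a valid history with no survivors, and such histories have total weight $2\omega_\emptyset\le2$. The original history is determined by its two parts. Hence

$$\sum_X\omega_X\,q^{\ell\nu(X)}\le2\big(1+q^\ell\gamma^{\tau-1}\big)^t\le4\tag{23}$$

for large $d$, by our choice of $b$.

Let $V'$ be the operator with Choi vector $\Psi'$. Put $\psi=V\phi$ and $\psi'=V'\phi$, and let $\rho_A'$ be the reduced state of $\psi'$. The first part of Eq. (22) gives

$$\mathbb E_\phi\|\psi-\psi'\|^2=\|\Psi-\Psi'\|^2.$$

The second part expresses $\mathbb E_\phi\operatorname{tr}\rho_A'^2$ as a sum over $X$, with weights $\omega_X$, of the purity of $\Psi'$ on the outputs $A$ and the inputs $X$. Sites outside the support of $V$ contribute only factors $1$ or $1/q$.

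For a given $X$, let $I$ list the groups that meet $X$. A group only partly covered by $X$ contains a wall, so $Q_I\setminus X$ has at most $\ell\nu(X)$ sites. Tracing them out raises the largest eigenvalue in Eq. (21) by at most a factor $q^{\ell\nu(X)}$. Since $\|\Psi'\|\le1$, the purity is at most this largest eigenvalue. Equation (23) then gives

$$\mathbb E_\phi\operatorname{tr}\rho_A'^2\le4\,e^{\ell-v_ET}.\tag{24}$$

### D. Failure of truncation below $v_E$

Let $\Pi$ project onto the $\lfloor K\rfloor$ leading Schmidt states of $\psi$ in $A$. The triangle and Cauchy–Schwarz inequalities give

$$1-w_t(K)=\|\Pi\psi\|^2\le2\|\psi-\psi'\|^2+2\big(K\operatorname{tr}\rho_A'^2\big)^{1/2}.$$

Take $K=e^{(v_Ep-2)\ell}$. By Eqs. (20) and (24),

$$\mathbb E\big[1-w_t(K)\big]\le2(m+1)\sum_i\mathbb E\beta_i+4e^{-\ell/2}.$$

The right side is summable in $d$. Therefore, almost surely and for every $p$,

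$$w_{(p+b)2^d}\big(e^{(v_Ep-2)2^d}\big)\to1\qquad(d\to\infty).\tag{25}$$

It remains to fill in the other times. Given $0\le r<v_E$, choose an integer $a_0>b$ such that

$$r(a+1)+\log q\le v_E(a-b)-2\qquad\text{for all }a\ge a_0.$$

Every large $t$ satisfies $a2^d\le t<(a+1)2^d$ for some $d$ and some $a_0\le a<2a_0$. Applying Eq. (8) at most $2^d$ times,

$$w_t(e^{rt})\ge w_{a2^d}\big(e^{rt}q^{2^d}\big)\ge w_{a2^d}\big(e^{(v_E(a-b)-2)2^d}\big).$$

Only finitely many values of $a$ occur, so Eq. (25) proves Eq. (4a).

### E. The smallest Schmidt value

The gates in the past of $(x_t,t)$ form a triangle with $t$ open legs on each side. Read sideways, the triangle is a $q^t\times q^t$ matrix whose squared singular values are the $\lambda_k$.

This matrix is a product of $t(t+1)/2$ factors, one for each gate, tensored with identities. A gate above the first layer contributes the $q^2\times q^2$ matrix $\tilde U_{ac,bd}=U_{ab,cd}$. A gate in the first layer contributes the $q\times q$ matrix of amplitudes of its output state.

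Each of these small matrices has bounded norm, so its smallest singular value $\sigma_{\min}$ is at least a constant times the modulus of its determinant. That determinant is a real-analytic function on the compact connected group $U(q^2)$. It is not identically zero, as the swap gate and a maximally entangled output show in the two cases. The logarithm of its modulus is therefore integrable, and so is $\log\sigma_{\min}$.

The smallest singular value of a product is at least the product of the smallest singular values. The triangles for successive $t$ are nested, so the strong law of large numbers gives, almost surely,

$$\lambda_{q^t}\ge e^{-Ct^2}\qquad\text{for all large }t.\tag{26}$$

This proves the lower bound in Eq. (4b). Since each factor is almost surely invertible, it also recovers $S^{(0)}=t\log q$.

## V. Shape of the entanglement spectrum

### A. Rényi entropies

Since $\lambda_k\le1/k$, for $n\le1$ and $K\ge1$ we have $S^{(n)}\ge S^{(1)}\ge w_t(K)\log K$. Equation (4a) thus gives $\liminf S^{(n)}/t\ge v_E$.

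For the opposite bound, split the spectrum at rank $K$:

$$\operatorname{tr}\rho_A^n\le K^{1-n}+q^t\,w_t(K)^n\qquad(0<n<1).\tag{27}$$

With $K=e^{rt}$ and $r>v_E$, the second term is at most $q^te^{-cnt^2}$, which tends to zero. For $n\le1/2$ this gives $S^{(n)}\le rt+2\log2$ at large $t$. Larger $n$ follow by monotonicity, which proves Eq. (5).

The same argument applies to a time-dependent index $n_t\le1$ whenever $tn_t\to\infty$. If instead $tn_t\to0$, Eq. (26) gives $\operatorname{tr}\rho_A^{n_t}\ge q^te^{-Cn_tt^2}$. Hence, almost surely,

$$\frac{S^{(n_t)}(t)}{t}\to\begin{cases}v_E,&tn_t\to\infty,\\ \log q,&tn_t\to0.\end{cases}\tag{28}$$

Finally, $\mathbb ES^{(1)}\ge-\log\mathbb E\operatorname{tr}\rho_A^2=t\log(1/\gamma)$. Bounded convergence in Eq. (5) then gives $v_E\ge\log(1/\gamma)$.

### B. Density of states

For $r>v_E$, Eq. (4b) shows that every level with $k>e^{rt}$ has $\epsilon_k\ge ct^2$. Thus $\mathcal N_t(E)\le e^{v_Et+o(t)}$ whenever $E=o(t^2)$.

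Conversely, take $0\le r<v_E<r'<\eta$. By Eq. (4), the levels with $e^{rt}<k\le e^{r't}$ carry weight tending to one. At large $t$ one of them has $\lambda_k\ge\frac12e^{-r't}\ge e^{-\eta t}$, so $\mathcal N_t(\eta t)\ge e^{rt}$. This proves Eq. (6).

The function $\pi$ in Eq. (2) can therefore never exceed $v_E$. The levels it describes are an exponentially small fraction of the $q^t$ levels. The plateau is compatible with the numerical observation [1, 22] of a $1/\lambda$ density of eigenvalues, which is a flat density in $\epsilon$.

### C. Averaged moments

Replica calculations work with the exponent $\varphi(n)=\limsup_t t^{-1}\log\mathbb E\operatorname{tr}\rho_A^n$. Equations (5), (16) and (27), with Jensen's inequality, give

$$\varphi(n)=(1-n)v_E\qquad(0<n\le1).\tag{29}$$

This linear law cannot hold for all $n$. For even $t$, apply Eq. (14) to a single column with $L=2$, placed on bond $0$. The term $\psi_{\mathbf 1}$ with all labels equal to one is a product vector, so $|\langle\psi_{\mathbf 1}|\psi\rangle|\le\sqrt{\lambda_1}\,\|\psi_{\mathbf 1}\|$.

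Averaging and using Cauchy–Schwarz gives $\mathbb E_P\lambda_1\ge\prod_j\mu_1^{j}$. For $n\ge1$ it follows that $\mathbb E\operatorname{tr}\rho_A^n\ge(\mathbb E\mu_1^n)^{t/2}$. Gates with $\mu_1$ arbitrarily close to one have positive probability, so $\varphi(n)/n\to0$ as $n\to\infty$. Since $v_E>0$, the function $\varphi$ is not analytic on $(0,\infty)$.

### D. Other gate ensembles

Suppose now that the gates are drawn independently from any distribution invariant under $U\to U(u\otimes u')$ for one-site unitaries $u,u'$. An example is an arbitrary fixed gate preceded by random one-site rotations. Equations (14), (17) and (18) used only this invariance. We claim that, for every displacement $z$,

$$\lim_{m\to\infty}\frac1m\,\mathbb E\,S^{(n)}[\mu(mz)]=\mathcal E(z)\qquad(0<n\le1).\tag{30}$$

In other words, the entire operator line tension is independent of $n$ in this range.

The lower bound follows from $S^{(n)}\ge S^{(1)}$. For the upper bound, take $r>\mathcal E(z)$ and choose $m_0$ with $H(m_0z)<m_0r$. Write $m_0z=(x,L)$ and repeat Sec. III for the Choi state, with tilted columns through the cuts $(2L\alpha+jx,jL)$.

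Since $|x|\le L$, the cones of different columns still do not meet. Equation (12) holds, with $W_j$ avoiding the bonds of the lower cuts and $W_j'$ those of the upper cuts. Each group of terms in Sec. III C is again a product vector across its column. Moving both ends of a column to the required cuts costs at most $q^{4LM}$ in rank, and the leftover layers cost a bounded factor.

Taking $M=\lfloor\delta m\rfloor$ with $\delta$ small, the mean discarded weight at rank $e^{rm}$ is at most $e^{-cm^2}$ for large $m$. The full rank is at most exponential in $m$. The splitting used in Eq. (27), with Jensen's inequality, then proves Eq. (30).

## VI. Low-rank propagation of the quantum channel

We return to Haar-random gates and to the algorithm of Ref. [1]. Its channel $\Phi_j$ is built from the diagonal of gates $(s-2j,s)$, $s=1,\dots,t$, and acts on an ancilla of $t$ qudits. The first gate acts on two fresh sites. Gate $s>1$ acts on the right output of gate $s-1$ and on ancilla qudit $s-1$. The left outputs form the new ancilla, and the two remaining qudits are traced out.

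The first $s$ output qudits depend only on the first $s-1$ input qudits. The input is therefore forgotten exactly after $t$ steps: for every density matrix $\sigma$,

$$\Phi_j\cdots\Phi_{j-t+1}(\sigma)=R_j .\tag{31}$$

The exact ancilla state $R_j$ has the entanglement spectrum of the cut $(t-2j,t)$.

The algorithm starts from any density matrix $\tilde R_0$ of rank at most $K$. At each step it forms $\sigma_j=\Phi_j(\tilde R_{j-1})$, keeps the $K$ largest eigenvalues, and normalizes to obtain $\tilde R_j$.

The channel has $q^2$ Kraus operators, so $\sigma_j$ has rank at most $q^2K$. The retained weight is thus at least $q^{-2}$, and $\tilde R_j\le q^2\sigma_j$ as operators. Iterating this and using Eq. (31) gives $\sigma_j\le q^{2t}R_j$ for $j\ge t$.

By Weyl's monotonicity theorem, the weight discarded at such a step is at most $q^{2t}$ times the weight of $R_j$ beyond rank $K$. The distance $\|\tilde R_j-\sigma_j\|_1$ is twice the discarded weight. Equation (31) also gives

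$$\tilde R_j-R_j=\sum_{i=j-t+1}^{j}\Phi_j\cdots\Phi_{i+1}\big(\tilde R_i-\sigma_i\big).$$

Channels contract the trace norm, so

$$\mathbb E\|\tilde R_j-R_j\|_1\le2t\,q^{2t}\,\mathbb E\,w_t(K)\qquad\text{for all }j\ge2t.\tag{32}$$

For $K=\lfloor e^{rt}\rfloor$ with $r>v_E$, Eq. (16) makes the right side at most $e^{-ct^2}$ for large $t$. This bound holds however long the channel is iterated, and it also bounds the mean error of every eigenvalue.

For $r<v_E$, no method of this rank can approximate $R_j$ in trace norm. Any density matrix of rank at most $K$ satisfies $\frac12\|\tilde R-R_j\|_1\ge\sum_{k>K}\lambda_k(R_j)$, and this tends to one in probability by Eq. (4a).

## VII. Conclusions

For Haar-random brickwork circuits at any finite local dimension we have shown that:

1. Truncation of the entanglement spectrum has a sharp threshold at rank $e^{v_Et}$. At exponential rates between $v_E$ and $\log q$ the error is $e^{-\Theta(t^2)}$.
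2. All Rényi velocities with $0<n\le1$ equal $v_E$, and the crossover to $\log q$ occurs at $n\sim1/t$.
3. The number of entanglement energies stays at $e^{v_Et+o(t)}$ from just above $v_Et$ up to any scale $o(t^2)$.
4. Low-rank propagation of the quantum channel attains this threshold, with an error that does not accumulate.

The freezing of the operator line tension holds more generally, for independent identically distributed gates that are invariant under one-site rotations.

Several questions remain open. Equation (11) gives a convergent sequence of upper bounds on $v_E$, but no closed form. Our results are asymptotic, and we have not estimated the depth at which freezing becomes visible. We have not shown that it ends exactly at $n=1$, although the analogy with first-passage percolation suggests that it does.

Some hypothesis on the dynamics is also necessary. A layer that prepares identical, partially entangled pairs, followed by swap gates, has a product spectrum and strictly decreasing $v_n$. It would be interesting to know whether deterministic chaotic circuits freeze as random ones do.
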